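\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\m}{\setminus}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Singular open books at infinity from one differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the criterion of Ara\'ujo dos Santos, Chen and Tib\u ar for a polynomial map $\bR^m\to\bR^p$ to induce open books on large spheres. One explicit differential equation yields the fibration by pages, the fibration around the binding and the isotopy between different radii.
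\end{abstract}

\maketitle

\section{Introduction}

Milnor \cite{Mi} proved that the argument of a holomorphic function germ fibres the complement of its link in a small sphere. N\'emethi and Zaharia \cite{NZ} did the same on large spheres for semi-tame complex polynomials. For real maps such a fibration need not exist. Ara\'ujo dos Santos, Chen and Tib\u ar found conditions under which it exists and defines an open book with singular binding, first for germs \cite{ACT1} and then at infinity \cite{ACT2}.

Let $\Psi:\bR^m\to\bR^p$, $m>p\ge2$, be a polynomial map, and put $V:=\Psi^{-1}(0)$ and $\theta:=\Psi/\|\Psi\|$. In terms of the Milnor sets recalled in \S\ref{ss:milnor}, the conditions at infinity are:

\medskip
\noindent (i). $\overline{M(\Psi)\m V}\cap V$ is bounded,\\
(ii). $M(\theta)$ is bounded.
\medskip

\noindent Suppose that $V$ has codimension $p$ at infinity and that (i) holds. The main result of \cite{ACT2} says that $\theta$ induces an open book on large spheres, independent of the radius, exactly when (ii) holds. We reprove it here as Theorem \ref{t:main}.

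The argument in \cite{ACT2} applies Ehresmann's theorem to a punctured tube around the link. It leaves to the reader the passage from the tube to the whole complement of the link, and also the change of radius. The first of these steps is carried out in \cite[Theorem 2.1]{DACA} and, for germs, in \cite[\S 3]{CMSS}. There one fibres the tube, composes this fibration with the radial projection, fibres the exterior of the tube by Ehresmann's theorem for manifolds with boundary, and glues the two fibrations. This treats one sphere, so comparing two radii takes a further argument.

We do not cut the sphere, and we use no form of Ehresmann's theorem. Let $J$ be the Jacobian matrix of $x\mapsto(\|x\|,\Psi(x))$ and let $u:=(0,\Psi)$. Condition (i) provides a cut-off function $\chi$ which is $0$ near $V$ and $1$ at the other points where $JJ^T$ degenerates. Condition (ii) then says that
\[
 JJ^T+\chi\,uu^T \quad\text{is invertible outside } V \text{ and a large ball.}
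\]
The inverse of this matrix lifts any linear motion of $\bR^p$, together with any change of radius. The lift is exact near $V$, and correct up to a positive factor elsewhere (Lemma \ref{l:lift}). Both fibrations and the isotopy are read off from this one statement.

The tools around this observation are classical. Milnor keeps trajectories away from $V$ by bounding the derivative of $\log\|\Psi\|$ \cite[Lemmas 4.6 and 4.7]{Mi}. Lifting through a right inverse of the differential, such as $J^T(JJ^T)^{-1}$, is standard for non-proper submersions, cf.\ \cite{Ra}. So is trivializing by a local section of a group action, cf.\ \cite{Pa}. Flows which change the radius and preserve $\theta$ appear for holomorphic germs in \cite{CSS}. What we add is the rank one correction $\chi\,uu^T$ and its use for all three assertions at once.

The term ``$C^\infty$ isotopy'' is not defined in \cite{ACT2}. Our isotopy acts on the complement of the binding and preserves both fibrations. It extends smoothly to the whole sphere when $\Sing\Psi\cap V$ is bounded (Corollary \ref{c:smooth}). In general the theorem cannot be read as asserting an ambient isotopy: \S\ref{s:examples} gives counterexamples, both smooth and topological.

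Here is a simple map for which the correction is visibly needed.

\begin{exam}
Let $\Psi:\bC\times\bR\to\bC$, $\Psi(z,t)=(1+(|z|^2-2)^2)\,z$. Then $V$ is the $t$-axis and $\theta=z/|z|$, so $M(\theta)$ is empty. The set $\Sing\Psi$ consists of the two cylinders $5|z|^4-12|z|^2+5=0$, and $M(\Psi)$ is their union with the plane $t=0$. Thus (i) and (ii) hold, although $\Psi$ has critical points outside $V$ on every large sphere (compare \cite[Remark 3.3]{ACT2}).
\end{exam}

\section{Open books and Milnor sets}

We write $\rho(x):=\|x\|$, $S_R:=\rho^{-1}(R)$ and $K_R:=V\cap S_R$. The open ball of radius $\delta$ at the origin of $\bR^p$ is $B_\delta$. Vectors are columns, matrices carry the operator norm, and smooth means $C^\infty$.

\subsection{Singular bindings and isotopies}

\begin{defn}[\cite{ACT1,ACT2}]\label{d:book}
An \emph{open book with singular binding} on $S_R$ consists of a real subvariety $K\subset S_R$ of codimension $p$, possibly singular, and a smooth locally trivial fibration $\vartheta:S_R\m K\to S^{p-1}$. One requires that $\vartheta=h/\|h\|$ on $N\m K$, for some neighbourhood $N$ of $K$ and some locally trivial fibration $h:N\m K\to B_\delta\m\{0\}$.
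\end{defn}

In our case $K=K_R$, and $\vartheta$ and $h$ will be restrictions of $\theta$ and $\Psi$.

\begin{defn}\label{d:isotopy}
The open books $(K_R,\theta)$ and $(K_{R'},\theta)$, $R\le R'$, are \emph{$C^\infty$ isotopic} if there are diffeomorphisms
\[
 \varphi_r:S_R\m K_R\to S_r\m K_r,\qquad r\in[R,R'],
\]
smooth in $(r,x)$, such that $\varphi_R=\mathrm{id}$, $\theta\circ\varphi_r=\theta$ and, for some $\delta>0$, each $\varphi_r$ maps $S_R\cap\Psi^{-1}(y)$ onto $S_r\cap\Psi^{-1}(y)$ for all $y\in B_\delta\m\{0\}$.
\end{defn}

\subsection{$\rho$-regularity in matrix form}\label{ss:milnor}

The \emph{Milnor set} $M(\Psi)$ is the closed set of points where $(\rho,\Psi)$ is not a submersion to $\bR\times\bR^p$; we include the origin in it. Likewise $M(\theta)$ is the set of points outside $V$ where $(\rho,\theta)$ is not a submersion to $\bR\times S^{p-1}$. On each sphere $S_R$ these are the critical sets of the restrictions of $\Psi$ and of $\theta$.

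For $x\neq0$ let $J(x)$ be the $(p+1)\times m$ Jacobian matrix of $(\rho,\Psi)$, and let $u(x):=(0,\Psi(x))\in\bR^{p+1}$. The map $(r,y)\mapsto(r,y/\|y\|)$ is a submersion, and the kernel of its differential is spanned by $(0,y)$. Hence, for $x\notin V\cup\{0\}$,
\begin{equation}\label{eq:M}
 x\notin M(\Psi)\iff \im J=\bR^{p+1},
 \qquad
 x\notin M(\theta)\iff \im J+\bR u=\bR^{p+1}.
\end{equation}

\section{Singular open books at infinity. The criterion}

\subsection{The fibration defined by $\Psi/\|\Psi\|$}

We say that $V$ has \emph{codimension $p$ at infinity} if it is unbounded and all its unbounded irreducible components have codimension $p$.

\begin{thm}[{\cite[Theorem 3.2]{ACT2}}]\label{t:main}
Suppose that the polynomial map $\Psi:\bR^m\to\bR^p$ satisfies {\rm(i)} and that $V$ has codimension $p$ at infinity. The following are equivalent:
\begin{enumerate}
\item[(a)] for all large $R$, the pair $(K_R,\theta)$ is an open book with singular binding on $S_R$, independent of $R$ up to $C^\infty$ isotopy;
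\item[(b)] $M(\theta)$ is bounded.
\end{enumerate}
\end{thm}

The theorem rests on the following lemma.

\begin{lem}\label{l:lift}
Suppose that $U:=\{\rho>R_0\}$, where $R_0>0$, misses the two sets in {\rm(i)} and {\rm(ii)}. For all $R,R'>R_0$ and every real $p\times p$ matrix $A$ there is a diffeomorphism $\varphi^A_{R,R'}:S_R\m K_R\to S_{R'}\m K_{R'}$ such that
\begin{equation}\label{eq:lift}
 \Psi\bigl(\varphi^A_{R,R'}(x)\bigr)=c\,e^A\Psi(x)\qquad\text{for some } c=c(A,R,R',x)>0 .
\end{equation}
It is smooth in $(A,R,R',x)$, its inverse is $\varphi^{-A}_{R',R}$, and $\varphi^0_{R,R}=\mathrm{id}$. For each compact interval $I\subset(R_0,\infty)$ there is $\delta>0$ such that $c=1$ whenever $R,R'\in I$, $\|A\|\le1$ and $\|\Psi(x)\|<\delta$.
\end{lem}

\begin{proof}
Inside $U$, the closed sets $\overline{M(\Psi)\m V}$ and $V$ are disjoint. Choose a smooth function $\chi:U\to[0,1]$ equal to $1$ on the first and to $0$ near the second. The matrix
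\[
 G:=JJ^T+\chi\,uu^T
\]
is invertible on $U\m V$. Indeed, $Gw=0$ gives $\|J^Tw\|^2+\chi\langle u,w\rangle^2=0$. So $w$ is orthogonal to $\im J$, and at points of $M(\Psi)$ it is orthogonal to $u$ as well. By \eqref{eq:M}, $w=0$.

On $U\m V$ define
\[
 \xi:=(R'-R,\;A\Psi),\qquad v:=J^TG^{-1}\xi,\qquad \lambda:=-\chi\,u^TG^{-1}\xi .
\]
Then $Jv=(G-\chi\,uu^T)G^{-1}\xi=\xi+\lambda u$. In other words, $d\rho(v)=R'-R$ and $d\Psi(v)=A\Psi+\lambda\Psi$. The trajectory $x(t)$ of $v$ starting at $x\in S_R\m K_R$ therefore satisfies
\begin{equation}\label{eq:flow}
 \rho(x(t))=R+t(R'-R),\qquad
 \Psi(x(t))=\exp\Bigl(\int_0^t\lambda(x(\tau))\,d\tau\Bigr)\,e^{tA}\Psi(x).
\end{equation}
Since $\lambda$ vanishes near $V$, it extends smoothly to $U$, so it is bounded on the compact shell between $S_R$ and $S_{R'}$. By \eqref{eq:flow}, for $0\le t\le1$ the trajectory stays in this shell with $\|\Psi\|$ bounded away from $0$. It thus stays in a compact subset of $U\m V$ and is defined up to time $1$.

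Put $\varphi^A_{R,R'}(x):=x(1)$; then \eqref{eq:lift} holds. The field $v$ depends linearly on $(R'-R,A)$, which gives the smoothness, the formula for the inverse and $\varphi^0_{R,R}=\mathrm{id}$.

Finally, choose $\delta>0$ with $\|\Psi\|\ge3\delta$ on the compact set $\rho^{-1}(I)\cap\supp\chi$. Let $R,R'\in I$, $\|A\|\le1$ and $\|\Psi(x)\|<\delta$. If $x(t)$ met $\supp\chi$ for a first time $t\in[0,1]$, then \eqref{eq:flow} would give $\|\Psi(x(t))\|=\|e^{tA}\Psi(x)\|<3\delta$, which is impossible. So $\lambda$ vanishes along the trajectory and $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
(a) $\Rightarrow$ (b). A smooth locally trivial fibration has no critical points, so $M(\theta)$ meets no large sphere.

(b) $\Rightarrow$ (a). Take $R_0$ so large that Lemma \ref{l:lift} applies, and let $R>R_0$.

\emph{The two fibrations.} Take $\delta$ for $I=\{R\}$ and put $N:=S_R\cap\Psi^{-1}(B_\delta)$. Let $\pi$ be either of the maps
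\[
 \theta:S_R\m K_R\to S^{p-1},\qquad \Psi:N\m K_R\to B_\delta\m\{0\},
\]
and let $y_0$ be a point of its target. The differential of $A\mapsto e^Ay_0$ at $A=0$ is $A\mapsto Ay_0$, which is onto $\bR^p$. So on a neighbourhood $W$ of $y_0$ in the target there is a smooth map $y\mapsto A(y)$ with $e^{A(y)}y_0=y$, $A(y_0)=0$ and $\|A(y)\|\le1$. By the lemma, $\varphi^{A(y)}_{R,R}$ sends $\pi^{-1}(y_0)$ into $\pi^{-1}(y)$, and its inverse $\varphi^{-A(y)}_{R,R}$ sends $\pi^{-1}(y)$ into $\pi^{-1}(y_0)$. In particular $\pi$ has a local section through each point of $\pi^{-1}(y_0)$, so this fibre is a submanifold. The map
\[
 W\times\pi^{-1}(y_0)\to\pi^{-1}(W),\qquad (y,x)\mapsto\varphi^{A(y)}_{R,R}(x),
\]
is then a smooth trivialization, with inverse $x\mapsto\bigl(\pi(x),\varphi^{-A(\pi(x))}_{R,R}(x)\bigr)$.

\emph{The isotopy.} Given $R'\ge R$, take $\varphi_r:=\varphi^0_{R,r}$ and the $\delta$ given by the lemma for $I=[R,R']$.

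\emph{The binding.} It remains to count dimensions. By Hardt's theorem \cite[Theorem 9.3.2]{BCR}, the restriction of $\rho$ to any semi-algebraic set is semi-algebraically trivial over some half-line $(R_1,\infty)$. So for large $R$ each unbounded component of $V$ meets $S_R$ in a non-empty set of dimension $m-p-1$, and $K_R$ has codimension $p$ in $S_R$. Both fibrations then have non-empty total space and connected base, so they are onto.
\end{proof}

\begin{rem}
Only the last paragraph uses the codimension hypothesis, the inequality $p\ge2$, or the fact that $\Psi$ is polynomial. The rest holds for every smooth map satisfying (i) and (ii), including those with empty link.
\end{rem}

\subsection{The case of a smooth binding}

The same vector field recovers \cite[Corollary 3.4]{ACT2}, with an ambient isotopy.

\begin{cor}\label{c:smooth}
Suppose that $V$ has codimension $p$ at infinity and that $\Sing\Psi\cap V$ is bounded. Then {\rm(i)} holds, so {\rm(a)} and {\rm(b)} are equivalent. If they hold and $R$ is large, then $K_R$ is smooth, $\Psi:N\to B_\delta$ is a trivial fibration, and the $\varphi_r$ extend to a smooth family of diffeomorphisms of pairs $(S_R,K_R)\to(S_r,K_r)$.
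\end{cor}

\begin{proof}
By the semi-algebraic Sard theorem \cite[Theorem 9.6.2]{BCR}, $\rho^2$ has finitely many critical values on the manifold $V\m\Sing\Psi$. Hence $M(\Psi)\cap V$ is bounded, which implies (i). Assume (b), and enlarge $R_0$ so that $U$ misses $M(\Psi)\cap V$. Then $G$ is invertible on all of $U$, so $v$ is smooth across $V$ and \eqref{eq:flow} holds for every $x\in S_R$. This extends the isotopy. Moreover $N$ misses $M(\Psi)$, so $\Psi:N\to B_\delta$ is a proper submersion over a ball. It is trivial by Ehresmann's theorem.
\end{proof}

\section{Real maps with no ambient isotopy}\label{s:examples}

The two maps below satisfy the hypotheses of Theorem \ref{t:main} and condition (b). They show why a singular binding has to be removed in Definition \ref{d:isotopy}. They play no part in the proof.

\subsection{A smooth obstruction}

We adapt Whitney's cross-ratio example \cite{Wh}.

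\begin{exam}
Let $\Psi:\bC^2\times\bR\to\bC$, $\Psi(z,w,t)=zw(z-w)(z-\rho^2w)$. For $R>1$ the link $K_R$ is a union of four $2$-spheres in the $4$-sphere $S_R$, which meet only at the poles $(0,0,\pm R)$, and $V$ has codimension $2$ at infinity. Multiplying $(z,w)$ by $e^{i\tau}$ preserves $\rho$ and multiplies $\Psi$ by $e^{4i\tau}$, so $M(\theta)=\emptyset$.

On $S_R$ the map $\Psi$ is a quartic form in $(z,w)$ whose only critical point is $0$. Where $t\neq0$, $(z,w)$ are local coordinates on $S_R$, so $(M(\Psi)\m V)\cap S_R\subset\{t=0\}$. At a point of $K_R\cap\{t=0\}$ the differential of the quartic is onto and kills the radial vector, so this point is not in $M(\Psi)$. As $M(\Psi)$ is closed, (i) follows.

Suppose that $g_r:(S_R,K_R)\to(S_r,K_r)$, $r\in[R,R']$, is a smooth family of diffeomorphisms with $g_R=\mathrm{id}$. By continuity $g_r$ sends $(0,0,R)$ to $(0,0,r)$. Its differential there is a real linear automorphism of $\bC^2$ which preserves each of the lines $z=0$, $w=0$, $z=w$, and sends $z=R^2w$ to $z=r^2w$. The first three conditions give it the form $(z,w)\mapsto(\ell z,\ell w)$ with $\ell$ real linear. Such a map preserves the line $z=R^2w$, so $r=R$. Thus bindings of different radii are not related by any smooth ambient isotopy.
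\end{exam}

\subsection{A topological obstruction}

\begin{exam}
On $\bC\times\bR^2$, with coordinates $(z,a,b)$, put $s:=|z|^2$ and
\[
 \Psi:=(1+i\rho^2)\,s\,(a+isb).
\]
Then $V=\{z=0\}\cup\{a=b=0\}$ has codimension $2$. Rotating $(a,b)$ preserves $\rho$, and outside $V$ it changes $\arg\Psi$ at the rate $s(a^2+b^2)/(a^2+s^2b^2)>0$. So $M(\theta)=\emptyset$.

On $S_R\cap\{z\ne0\}$ the projection to $(a,b)$ is a submersion and $s=R^2-a^2-b^2$. The Jacobian determinant of $(a,b)\mapsto(sa,s^2b)$ is $s^2(s-2a^2-4b^2)$. Hence $M(\Psi)\m V$ lies in the cone $s=2a^2+4b^2$, which meets $V$ only at the origin. This proves (i).

Let $\omega_R:=(1+iR^2)/|1+iR^2|$. At a point of $K_R$ with $a\neq0$, the restriction of $\theta$ to $S_R\m K_R$ has the limit $\operatorname{sign}(a)\,\omega_R$. At the other points of $K_R$ it has no limit: approach $(z,0,0)$ along $b=0$ with $a$ of either sign, and approach $(0,0,\pm R)$ along $a=s$ and along $a=-s$. A homeomorphism $(S_R,K_R)\to(S_{R'},K_{R'})$ preserving $\theta$ would therefore force $\omega_{R'}=\pm\omega_R$, that is, $R'=R$.
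\end{exam}

\end{document}
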